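\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp projectivity criteria for K\"ahler morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a fibration from a compact K\"ahler space with rational singularities onto a manifold. We prove that a single Moishezon fibre makes $f$ projective, provided that the holomorphic two-forms vanishing on the general fibre come from the base, and we determine the klt bases over which this remains true. We also prove the relative Kodaira criterion with no assumption on the singularities of the total space. Finally we characterise Moishezon fibrations between compact K\"ahler manifolds by a Hodge class and show that they are projective over the complement of a subset of codimension two. An example shows that this subset cannot be removed.
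\end{abstract}

\maketitle

\section{Introduction}

Two classical results ensure that a compact K\"ahler manifold is projective:
\begin{itemize}
\item by Kodaira, it is enough that it has no non-zero holomorphic two-form;
\item by Moishezon, it is enough that it carries a big line bundle.
\end{itemize}
Claudon and H\"oring \cite[Thm.1.1]{CH24} gave relative versions for a fibration $f\colon X\to Y$ between compact K\"ahler manifolds. They proved that $f$ is projective if all holomorphic two-forms on $X$ come from $Y$, and they stated the same conclusion if $X$ has an $f$-big line bundle. We strengthen the first criterion in two directions. The second is not correct as stated, and we replace it by a sharp statement.

Call a holomorphic two-form on (a desingularisation of) $X$ \emph{mixed} if it restricts to zero on the general fibre but is not the pull-back of a form on (a desingularisation of) $Y$. Our main result is:

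\begin{theorem}\label{th:main}
Let $f\colon X\to Y$ be a fibration from a normal compact K\"ahler space with $1$-rational (e.g.\ rational) singularities onto a compact complex manifold. Assume that $f$ has no mixed two-form. Then $f$ is projective if and only if at least one of its fibres is Moishezon.

In this case every K\"ahler class on $X$ is numerically equivalent over $Y$ to a positive linear combination of $f$-ample line bundles.
\end{theorem}

If all two-forms come from $Y$, the general fibre is automatically Moishezon. So the theorem contains the first criterion of \cite{CH24}, and needs neither klt singularities nor $\Q$-factoriality. If $Y$ is a point, it is Namikawa's theorem \cite{Nam02}. It also applies whenever the general fibre has no holomorphic one-forms (Corollary~\ref{cor:cases}); in that case it goes back to Campana and Fujiki \cite{Cam81, Fuj83} that Moishezon general fibres make $f$ \emph{bimeromorphic} to a projective morphism. The last assertion is a numerical form of the relative Boucksom theorem asked for in \cite[Sect.1]{CH24}.

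For Kodaira's criterion alone, the singularities of $X$ play no role and only the morphism has to be K\"ahler.

\begin{theorem}\label{th:kodaira}
Let $f\colon X\to Y$ be a surjective K\"ahler morphism from a reduced compact complex space onto a compact complex manifold. If $f^*\colon H^2(Y,\sO_Y)\to H^2(X,\sO_X)$ is surjective, then $f$ is projective.
\end{theorem}

When mixed forms are allowed, Moishezon's theorem takes the following shape.

\begin{theorem}\label{th:moishezon}
Let $f\colon X\to Y$ be a fibration between compact K\"ahler manifolds, with general fibre $F$ of dimension $d$. Let $\Delta\subset Y$ be the divisorial part of the set of critical values. The following are equivalent:
\begin{enumerate}
\item there exists an $f$-big line bundle;
\item some fibre is Moishezon, and some Hodge class $\mu\in H^{2d}(X,\Q)$ satisfies $\int_F\mu\neq 0$;
\item there exists a line bundle on $X$ that is ample on every fibre over $Y\setminus\operatorname{Sing}\Delta$ and on every irreducible fibre of dimension $d$.
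\end{enumerate}
In particular, if $\Delta$ is smooth or if all fibres are irreducible of dimension $d$, then {\rm(2)} is necessary and sufficient for $f$ to be projective.
\end{theorem}

Condition (2) is a cohomological form of Campana's multisection criterion \cite{Cam81}, and our use of cycle spaces is inspired by his work. The exceptional set in (3) cannot be avoided:

\begin{theorem}\label{th:example}
For all $n>m\geq 2$ there exists a flat fibration $f\colon X\to Y$ between compact K\"ahler manifolds of dimensions $n$ and $m$ that has a globally generated $f$-big line bundle and is not projective. For $(n,m)=(3,2)$ we can arrange that only finitely many fibres are reducible and that $h^{2,0}(X)=h^{2,0}(Y)+1$.
\end{theorem}

The same example shows that Kodaira's criterion fails over a base with ordinary double points, contrary to \cite[Thm.3.1]{CH24}. Theorem~\ref{th:klt} characterises the klt bases over which it holds.

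Hacon and Xie \cite[Sect.2]{HX26}, who distinguish between Moishezon and strongly Moishezon morphisms, have already pointed out that a Moishezon morphism between compact K\"ahler manifolds need not be projective. We claim no priority for this observation; the role of Theorem~\ref{th:example} is to show that our criteria are sharp. Local projectivity is studied in \cite[Sect.10]{CP00} and \cite[Sect.5]{Che25}, cf.\ Proposition~\ref{prop:local}.

The three criteria are proved without the MMP. For Theorems~\ref{th:main} and~\ref{th:moishezon} we show that a rational class close to a K\"ahler class has the same degrees on curves in the fibres as some $\Q$-line bundle. The only part of the proof of \cite{CH24} that we use is its first step, recalled as Lemma~\ref{lem:CH}. Section~\ref{sec:appl} contains the applications and the examples.

\section{Notation and basic results}

Manifolds and normal spaces are connected, and a fibration is a proper surjective morphism with connected fibres. We write $X_y$ and $X_U$ for the preimages of $y\in Y$ and $U\subset Y$. Two classes are numerically equivalent over $Y$, written $\equiv_Y$, if they have the same degree on every curve contained in a fibre. A normal space $X$ has $1$-rational singularities if $R^1\pi_*\sO_{X'}=0$ for a desingularisation $\pi\colon X'\to X$.

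\subsection{Projective and Moishezon morphisms}

A morphism is projective if it has a relatively ample line bundle. A line bundle that is ample on $X_y$ is relatively ample over a neighbourhood of $y$ \cite[Sect.1]{Nak87}. A compact complex space is Moishezon if all its reduced irreducible components are.

Let $f$ be a fibration between normal compact spaces with an $f$-big line bundle. Then some desingularisation of $X$ is projective over both $X$ and $Y$ \cite[Lem.2.5]{CH24}. In particular all fibres of $f$ are Moishezon. Relative bigness can be tested on the very general fibres over any non-empty open set.

For a fibration between compact K\"ahler manifolds, the kernel of $H^2(X,\C)\to H^2(F,\C)$ does not depend on the smooth fibre $F$. So a holomorphic two-form vanishing on one smooth fibre vanishes on all of them. We also need the following consequence of mixed Hodge theory, see \cite[Prop.8.2.7]{Del74}, and \cite{Fuj80} for the extension of the theory to Fujiki's class.

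\begin{lemma}\label{lem:deligne}
Let $Z$ be an analytic subset of a compact K\"ahler manifold $M$. A class in $H^k(M,\C)$ that vanishes on desingularisations of all components of $Z$ vanishes on $Z$, hence on a neighbourhood of $Z$.
\end{lemma}

\subsection{Numerical classes and line bundles}

\begin{lemma}\label{lem:hodge}
Let $(Z_i)_{i\in I}$ be any family of irreducible Moishezon subvarieties of a compact K\"ahler manifold $M$, with projective desingularisations $\tilde Z_i$. For every $\alpha\in H^2(M,\Q)$ there exists $\alpha'\in H^2(M,\Q)$ that is of type $(1,1)$ on every $\tilde Z_i$ and has the same degree as $\alpha$ on every curve contained in some $Z_i$.
\end{lemma}

\begin{proof}
Let $K$ be the intersection of the kernels of the maps $H^2(M,\Q)\to H^2(\tilde Z_i,\Q)$. Finitely many indices suffice to define $K$, so the Hodge structure $Q=H^2(M,\Q)/K$ is polarisable. Thus $Q=Q_0\oplus Q_1$, where $Q_0$ is the space of Hodge classes and $Q_1$ has no non-zero morphism to $\Q(-1)$. A curve in $Z_i$ is the image of a curve in $\tilde Z_i$. So the degree on it is a morphism of Hodge structures $Q\to\Q(-1)$, and vanishes on $Q_1$. We take for $\alpha'$ a lift of the $Q_0$-component of $\alpha$.
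\end{proof}

The next statement is in the spirit of Moishezon's original proof; compare \cite{Nam02} and \cite[Lem.2.39]{HX26}.

\begin{lemma}\label{lem:ample}
Let $\omega$ be a K\"ahler form on a normal compact space $X$. Its class has a neighbourhood $\sN\subset H^2(X,\R)$ with the following property. Let $Z\subset X$ be a Moishezon subspace and let $L$ be a $\Q$-line bundle on $Z$ that has the same degree as some $\alpha\in\sN$ on all curves in $Z$. Then $L$ is ample.
\end{lemma}

\begin{proof}
Using a partition of unity we represent a basis of $H^2(X,\R)$ by closed smooth two-forms. They are bounded with respect to $\omega$. So we can choose $\sN$ such that $\alpha\cdot C\geq\frac12\,\omega\cdot C$ for all $\alpha\in\sN$ and all curves $C\subset X$.

By the Nakai--Moishezon criterion for Moishezon spaces \cite[Thm.3.11]{Kol90}, it suffices to show that $L^{\dim W}\cdot W>0$ when $W$ is a projective desingularisation of a subvariety of $Z$. On $W$ the bundle $L$ is nef. The form $\omega$ is semipositive on $W$ and positive near a general point $x$. Lelong's inequality gives $c>0$ such that
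\[
L\cdot C\geq \tfrac12\,\omega\cdot C\geq c\operatorname{mult}_xC
\]
for all curves $C\subset W$. Hence $L^{\dim W}\cdot W\geq c^{\dim W}$ by \cite[Prop.5.1.9]{Laz04}.
\end{proof}

\begin{lemma}[{cf.\ \cite[12.1.4]{KM92}}]\label{lem:descent}
Let $\pi\colon X'\to X$ be a projective desingularisation of a space with $1$-rational singularities, and let $Z\subset X$ be compact. Let $L'$ be a line bundle on a neighbourhood of $\pi^{-1}(Z)$, of degree zero on all curves mapped to points of $Z$. Then, near $\pi^{-1}(Z)$, a positive power of $L'$ is the pull-back of a line bundle on a neighbourhood of $Z$.
\end{lemma}

\begin{proof}
For $x\in Z$, a power of $L'$ has trivial Chern class in $H^2(\pi^{-1}(x),\Z)=(R^2\pi_*\Z)_x$ by \cite[Cor.1.4.38]{Laz04}. Since $R^1\pi_*\sO_{X'}=0$, the map $R^1\pi_*\sO^*_{X'}\to R^2\pi_*\Z$ is injective. So this power is trivial near $\pi^{-1}(x)$. We conclude by the compactness of $Z$ and $\pi_*\sO_{X'}=\sO_X$.
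\end{proof}

\begin{lemma}[{\cite[Thm.3.1, Step 1]{CH24}}]\label{lem:CH}
Let $f\colon X\to Y$ be a fibration between compact K\"ahler manifolds, with smooth fibre $F$ of dimension $d$. Set
\[
A=\{\alpha\in H^2(X,\Q)\mid \alpha^{2,0}\in f^*H^{2,0}(Y)\}.
\]
If $\int_F\eta^d\neq0$ for some $\eta\in A$, then $A=\NS(X)_\Q+f^*H^2(Y,\Q)$.
\end{lemma}

\begin{proof}
The classes $\alpha\in A$ with $c:=\int_F\alpha^d\neq0$ span $A$. Write such a class as $\beta+f^*\gamma$, with $\beta$ of type $(1,1)$. The projection formula gives $f_*(\alpha^{d+1})=f_*(\beta^{d+1})+(d+1)c\,\gamma$. Thus
\[
\alpha-\frac{f^*f_*(\alpha^{d+1})}{(d+1)c}=\beta-\frac{f^*f_*(\beta^{d+1})}{(d+1)c}.
\]
The left side is rational and the right side is of type $(1,1)$, so this class lies in $\NS(X)_\Q$. The other inclusion is clear.
\end{proof}

\subsection{Admissible bases}

\begin{definition}
A morphism $M\to Y$ from a compact K\"ahler manifold \emph{has enough line bundles} if every class in $H^2(M,\Q)$ is numerically equivalent over $Y$ to a $\Q$-line bundle. A normal compact space $Y$ is \emph{admissible} if it has a K\"ahler desingularisation $\nu\colon Y'\to Y$ with enough line bundles.
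\end{definition}

\begin{remark}\label{rem:admissible}
Let $Y$ be a normal image of a compact K\"ahler space, so that a K\"ahler desingularisation $\nu$ exists \cite{Var89}. If $Y$ is smooth or has quotient singularities, it is admissible. Indeed Poincar\'e duality defines $\nu_*$, and $\alpha-\nu^*\nu_*\alpha$ vanishes outside the exceptional locus, so it is a combination of exceptional divisors. The space $Y$ is also admissible if it is a surface, since the exceptional curves have a negative definite intersection matrix, or if it is Moishezon, by Lemma~\ref{lem:hodge}.
\end{remark}

\section{Proofs of the main theorems}

\subsection{Fibrations without mixed forms}

By Remark~\ref{rem:admissible}, Theorem~\ref{th:main} follows from a version with singular base.

\begin{theorem}\label{th:singular}
Let $f\colon X\to Y$ be a fibration from a normal compact K\"ahler space with $1$-rational singularities onto an admissible space. Assume that $f$ has a Moishezon fibre and no mixed two-form. Then $f$ is projective, and every K\"ahler class is numerically equivalent over $Y$ to a positive linear combination of $f$-ample line bundles.
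\end{theorem}

We start with a local statement, in which the base is arbitrary and the fibre may be singular.

\begin{proposition}\label{prop:local}
Let $f\colon X\to Y$ be a morphism from a normal compact K\"ahler space with $1$-rational singularities, and let $\pi\colon X'\to X$ be a projective desingularisation. If $X_y$ is Moishezon, then $f$ is projective over a neighbourhood $U$ of $y$. More precisely, there exist an $f$-ample line bundle $L$ on $X_U$ and a class $\eta\in H^2(X',\Q)$ with $\eta|_{X'_U}=c_1(\pi^*L)$.
\end{proposition}

\begin{proof}
The manifold $X'$ is K\"ahler, and $X'_y$ is Moishezon because it is projective over $X_y$. Choose a rational class $\alpha$ in the set $\sN$ of Lemma~\ref{lem:ample}. Lemma~\ref{lem:hodge}, applied to $\pi^*\alpha$ and the components of $X'_y$, yields a class $\eta$.

By Lemma~\ref{lem:deligne}, the class $\eta^{0,2}$ vanishes in $H^2(X'_U,\C)$ for $U$ small. Since $\eta$ and $\eta^{0,2}$ have the same image in $H^2(X',\sO_{X'})$, the exponential sequence shows that a multiple of $\eta|_{X'_U}$ is the class of a line bundle. On curves in $X'_y$ the classes $\eta$ and $\pi^*\alpha$ have the same degrees. So after taking a further multiple and shrinking $U$, this bundle is of the form $\pi^*L$ by Lemma~\ref{lem:descent}. By Lemma~\ref{lem:ample} the bundle $L$ is ample on $X_y$, hence $f$-ample near $y$.
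\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:singular}]
Let $\nu\colon Y'\to Y$ be a K\"ahler desingularisation with enough line bundles. Choose a projective desingularisation $\pi\colon X'\to X$ such that $f$ induces a fibration $f'\colon X'\to Y'$. Set $g=f\circ\pi=\nu\circ f'$, and let $A\subset H^2(X',\Q)$ be the space attached to $f'$ in Lemma~\ref{lem:CH}. Since there is no mixed form, $A$ contains every rational class that is of type $(1,1)$ on a smooth fibre of $f'$.

\smallskip
\emph{Step 1. All fibres of $g$ are Moishezon.}
Let $U$ and $\eta$ be given by Proposition~\ref{prop:local}. On the general fibre $F$ of $g$ over $U$, which is also a fibre of $f'$, the class $\eta$ is that of a nef and big line bundle. So $\eta\in A$, and Lemma~\ref{lem:CH} gives
\begin{equation}\label{eq:A}
A=\NS(X')_\Q+f'^*H^2(Y',\Q).
\end{equation}
In particular some $\Q$-line bundle on $X'$ has the same class as $\eta$ on the fibres of $f'$. It is $g$-big, so all fibres of $g$, and hence of $f$, are Moishezon.

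\smallskip
\emph{Step 2. The morphism $g$ has enough line bundles.}
Let $\alpha\in H^2(X',\Q)$. We apply Lemma~\ref{lem:hodge} to the family of all components of all fibres of $g$. This gives $\alpha'\equiv_Y\alpha$ which is of type $(1,1)$ on $F$, so $\alpha'\in A$. By \eqref{eq:A} we have $\alpha'=c_1(M)+f'^*\beta$ for a $\Q$-line bundle $M$ and some $\beta\in H^2(Y',\Q)$. By the choice of $\nu$ we have $\beta\equiv_Y N$ for a $\Q$-line bundle $N$ on $Y'$. Hence $\alpha\equiv_Y M+f'^*N$.

\smallskip
\emph{Step 3. Conclusion.}
Let $\omega$ be a K\"ahler class on $X$ and let $\alpha$ be a rational class in its neighbourhood $\sN$. By Step~2, the class $\pi^*\alpha$ is numerically equivalent over $Y$ to a $\Q$-line bundle. By Lemma~\ref{lem:descent} this bundle descends to a $\Q$-line bundle $L$ on $X$. Every curve in $X$ is the image of a curve in $X'$, so $L\equiv_Y\alpha$. By Step~1 and Lemma~\ref{lem:ample}, $L$ is ample on every fibre, hence $f$-ample. Finally $\omega$ is a convex combination of such classes $\alpha$.
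\end{proof}

\subsection{Kodaira's criterion with arbitrary singularities}

Recall from \cite{Fuj78} that $f$ is a K\"ahler morphism if there are an open cover $(U_i)$ of $X$ and smooth functions $\varphi_i$ on $U_i$, strictly plurisubharmonic relative to $Y$, whose differences are pluriharmonic.

\begin{proof}[Proof of Theorem~\ref{th:kodaira}]
We use \v Cech cochains for finite covers $(U_i)$ of $X$ and $(V_i)$ of $Y$ with $f(U_i)\subset V_i$, refining them when necessary.

\smallskip
\emph{Step 1. We construct a twisted ample line bundle.}
Write $\varphi_i-\varphi_j=\im w_{ij}$ with $w_{ij}$ holomorphic. Then $\delta w$ is a cocycle with values in $\R$. After changing $w$ by real constants we have $\delta w=\sum_s a_sn^s$, a finite sum with $a_s\in\R$ and integral cocycles $n^s$. By assumption $n^s=f^*\gamma^s+\delta h^s$, where $\gamma^s$ is a cocycle of $\sO_Y$ and $h^s$ is a cochain of $\sO_X$. Partitions of unity give smooth real cochains $b^s$ on $Y$ and $\psi^s$ on $X$ with
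\[
\im\gamma^s=\delta b^s,\qquad \im h^s_{ij}+f^*b^s_{ij}=\psi^s_i-\psi^s_j.
\]
Choose small real numbers $\varepsilon_s$ such that the $a_s+\varepsilon_s$ are rational, with common denominator $N>0$. Set $w'=w+\sum\varepsilon_sh^s$ and $\gamma=\sum\varepsilon_s\gamma^s$. Then $\delta w'+f^*\gamma=\sum(a_s+\varepsilon_s)n^s$. So for each fixed index $l$ the functions
\[
\exp\bigl(-2\pi\sqrt{-1}\,N(w'_{ij}+f^*\gamma_{lij})\bigr)
\]
are the transition functions of a line bundle $L_l$ on $f^{-1}(V_l)$. The functions
\[
4\pi N\Bigl(\varphi_i+\sum_s\varepsilon_s(\psi^s_i+f^*b^s_{li})\Bigr)
\]
are the local weights of a metric on $L_l$. If we shrink the $U_i$ slightly and take the $\varepsilon_s$ small enough, these weights are strictly plurisubharmonic on all fibres. Hence $L_l$ is relatively ample \cite{Gra62}. The functions $f^*\gamma_{lmi}$ define, by exponentiation, isomorphisms $L_l\simeq L_m$ over $V_l\cap V_m$. Their composition over a triple intersection is the multiplication by a unit $u_{lmn}$ pulled back from $Y$.

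\smallskip
\emph{Step 2. We remove the twist.}
Shrink the $V_l$ slightly and take $k\gg0$. As $f$ is surjective, the coherent sheaves $f_*L_l^k$ have the same rank $r>0$. As $Y$ is smooth, the sheaves $D_l=(\bigwedge^rf_*L_l^k)^{**}$ are invertible. They inherit isomorphisms whose triple compositions are $u_{lmn}^{kr}$. So the bundles $L_l^{kr}\otimes f^*D_l^{-1}$ glue to an $f$-ample line bundle on $X$.
\end{proof}

\subsection{Moishezon fibrations}

In this subsection $f$ is as in Theorem~\ref{th:moishezon}, and $Y^\circ\subset Y$ is the set of regular values.

\begin{lemma}\label{lem:cycles}
Assume condition {\rm(2)} of Theorem~\ref{th:moishezon}. If $\eta\in H^2(X,\Q)$ is of type $(1,1)$ on $F$, there is a $\Q$-line bundle $L$ on $X$ with $c_1(L)|_F=\eta|_F$.
\end{lemma}

\begin{proof}
We may assume $d\geq1$ and $\int_F\mu=1$. Proposition~\ref{prop:local} gives a ball $U\subset Y^\circ$ and a class $\eta_0\in H^2(X,\Q)$ that is the class of a relatively ample line bundle over $U$. Since $H^2(X_U,\C)\simeq H^2(F,\C)$, the class $\eta^{0,2}$ vanishes on $X_U$. So $\eta|_{X_U}$ is the class of a $\Q$-line bundle. By linearity it suffices to treat multiples of $\eta_0$ and of $\eta+k\eta_0$ for $k\gg0$. After shrinking $U$, we can therefore assume that $\eta|_{X_U}$ is the class of a relatively ample effective divisor $D$ containing no fibre.

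The divisors $D|_{X_y}$ define a holomorphic map from $U$ to the space of $(d-1)$-cycles contained in fibres of $f$. Let $\sD$ be an irreducible component of this space containing the image. It is compact and in Fujiki's class \cite{Fuj78, Fuj82}, so it maps onto $Y$ and has a K\"ahler desingularisation $T$. Let $\Gamma\subset T\times X$ be the universal cycle, with members $D_t$. The preimage of $Y^\circ$ in $T$ is connected. Hence $D_t$ has class $\eta|_{X_y}$ whenever $t$ lies over $y\in Y^\circ$.

Set $r=\dim T-\dim Y$. Viewing $\Gamma$ as a correspondence, we obtain Hodge classes
\[
\theta=\Gamma^*\mu\in H^2(T,\Q),\qquad \lambda=\Gamma_*(\theta^r)\in H^2(X,\Q).
\]
For general $y$, the fibre $T_y$ is smooth of dimension $r$ and $\Gamma$ restricts to a divisor in $T_y\times X_y$. Integration along the fibres commutes with restriction over $y$. So $\theta|_{T_y}$ is the class of the effective divisor $\Theta_x=\Gamma|_{T_y\times\{x\}}$, for $x\in X_y$ general, and
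\[
\lambda|_{X_y}=(\theta^r\cdot T_y)\,\eta|_{X_y}.
\]

It remains to show that $\theta^r\cdot T_y>0$. Let $B\subset\sD_y$ be an irreducible subvariety of positive dimension. Its members cover $X_y$, since $B$ is compact and a fixed divisor supports only countably many cycles. So the members through any given point form a non-empty subset of dimension at least $\dim B-1$. By induction, any $r$ points of $X_y$ lie on a member of $\sD_y$. On the other hand, a given irreducible subvariety of $T_y$ is not contained in $\Theta_x$ for general $x$. Thus for general $x_1,\dots,x_r$ the divisors $\Theta_{x_i}$ meet in a finite non-empty set, and $\theta^r\cdot T_y>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moishezon}]
Clearly (3) implies (1). Assume (1), and let $\pi\colon X'\to X$ be a projective modification by a manifold carrying a line bundle $H$ that is ample over $Y$. Then (2) holds with $\mu=\pi_*(c_1(H)^d)$. Conversely (2) implies (1), by Lemma~\ref{lem:cycles} applied to the class of Proposition~\ref{prop:local}. We now assume (1) and (2) and prove (3).

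\smallskip
\emph{Step 1. The decomposition theorem.}
Set $R^i=(R^if_*\Q)|_{Y^\circ}$. Let $\IC(R^i)$ be its intersection complex on $Y$, normalised to start in degree zero. By Saito's decomposition theorem for projective morphisms of complex manifolds \cite[Thm.5.3.1]{Sai88}, the complex $R(f\circ\pi)_*\Q$ is a direct sum of shifted intersection complexes. The same then holds for its direct summand $Rf_*\Q$. Thus
\begin{equation}\label{eq:dec}
Rf_*\Q\simeq\bigoplus_{i\geq0}\IC(R^i)[-i]\ \oplus\ P,
\end{equation}
where $P$ is supported on $Y\setminus Y^\circ$, and $\IC(R^0)\simeq\IC(R^{2d})\simeq\Q_Y$. Set
\[
\Sigma=\{y\in Y\mid \mathcal H^1(\IC(R^1))_y\neq0\}.
\]

The local system $R^1$ extends to $Y\setminus\Delta$. Away from $\operatorname{Sing}\Delta$ its intersection complex is therefore a sheaf in degree zero, so $\Sigma\subset\operatorname{Sing}\Delta$. If $d=0$, then $\Sigma$ is empty. If $d\geq1$, then \eqref{eq:dec} shows that $H^{2d}(X_y,\Q)$ contains $\Q\oplus\mathcal H^1(\IC(R^{2d-1}))_y$. Moreover $R^{2d-1}\otimes\R\simeq R^1\otimes\R$ by the hard Lefschetz theorem. Hence $y\notin\Sigma$ when $X_y$ is irreducible of dimension $d$.

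\smallskip
\emph{Step 2. Every $\alpha\in H^2(X,\Q)$ is numerically equivalent over $Y\setminus\Sigma$ to a $\Q$-line bundle on $X$.}
By (1) all fibres are Moishezon. So by Lemma~\ref{lem:hodge} we may assume that $\alpha|_F$ is of type $(1,1)$, and then by Lemma~\ref{lem:cycles} that $\alpha|_F=0$. From \eqref{eq:dec} we get a decomposition
\[
H^2(X,\Q)=H^2(Y,\Q)\oplus\mathbb H^1(Y,\IC(R^1))\oplus H^0(Y^\circ,R^2)\oplus\mathbb H^2(Y,P),
\]
compatible with restriction to fibres. The third summand injects into $H^2(F,\Q)$ and the others vanish on $F$, so the third component of $\alpha$ is zero. Its first two components vanish on $X_y$ for $y\notin\Sigma$. Its last component vanishes on $f^{-1}(Y^\circ)$, so it is the class of a $\Q$-divisor.

\smallskip
We now take $\alpha\in\sN$. By Lemma~\ref{lem:ample}, the bundle given by Step~2 is ample on $X_y$ for all $y\notin\Sigma$. This proves (3).
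\end{proof}

\section{Applications and sharpness}\label{sec:appl}

\subsection{Some special cases}

\begin{corollary}\label{cor:cases}
Let $f\colon X\to Y$ be a fibration from a normal compact K\"ahler space with $1$-rational singularities onto an admissible space. Let $f'\colon X'\to Y'$ be a smooth K\"ahler model of $f$, with general fibre $F$. Then $f$ is projective in each of the following cases:
\begin{itemize}
\item the map $H^0(Y',\Omega^2_{Y'})\to H^0(X',\Omega^2_{X'})$ is an isomorphism;
\item $H^0(F,\Omega^1_F)=0$ and one fibre of $f$ is Moishezon.
\end{itemize}
\end{corollary}

\begin{proof}
In the first case there is no mixed form. A rational class close to a K\"ahler class on $X'$ restricts to a K\"ahler class on $F$, so $F$ is projective.

In the second case, let $\sigma$ be a two-form vanishing on the smooth fibres. Over the set of regular values, its image in $f'^*\Omega^1_{Y'}\otimes\Omega^1_{X'/Y'}$ is zero, so $\sigma=f'^*\tau$ there. If $\omega$ is a K\"ahler form on $X'$, then $f'_*(\sigma\wedge\omega^{\dim F})$ is a closed $(2,0)$-current, hence a holomorphic form on $Y'$. It extends a positive multiple of $\tau$, so $\sigma$ is not mixed. In both cases Theorem~\ref{th:singular} applies.
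\end{proof}

\begin{corollary}
Let $f$ be a fibration between compact K\"ahler manifolds with a projective smooth fibre $F$ that has a non-zero Chern number. Then $f$ has a relatively big line bundle. If all fibres are irreducible of the same dimension, $f$ is projective.
\end{corollary}

\begin{proof}
The normal bundle of $F$ is trivial. So in Theorem~\ref{th:moishezon} we can take for $\mu$ a monomial in the Chern classes of $X$.
\end{proof}

\subsection{A non-projective Moishezon fibration}

We combine Kodaira's twists of an elliptic surface with the small resolutions of fibre products studied by Schoen \cite{Sch88}.

\begin{proof}[Proof of Theorem~\ref{th:example}]
It suffices to treat $(n,m)=(3,2)$. The general case is then given by $X\times\PP^{m-2}\times\PP^{n-m-1}\to Y\times\PP^{m-2}$.

\smallskip
\emph{Step 1. The base.}
Let $p\colon J\to\PP^1$ be a projective elliptic K3 surface with a section $O$, whose singular fibres are $24$ irreducible nodal curves. Let $\sigma$ be its symplectic form and $e$ the class of a fibre. Choose a disc $B\subset\PP^1$ of regular values, with coordinate $z$ and centre $0$. Over $B\setminus\{0\}$ define a vector field $v$ by $\iota_v\sigma=p^*(dz/z)$. It is tangent to the fibres, and its flow $\phi_t$, $t\in\C$, preserves $\sigma$. Gluing $p^{-1}(\PP^1\setminus\{0\})$ to $p^{-1}(B)$ by $\phi_t$, we obtain a smooth family of elliptic K3 surfaces $p_t\colon S_t\to\PP^1$ with symplectic forms $\sigma_t$, and $S_0=J$.

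The Kodaira--Spencer class at $t=0$ is the \v Cech class of $v$. Its contraction with $\sigma$ is the class of $p^*(dz/z)$ in $H^1(J,\Omega^1_J)$, which is a non-zero multiple of $e$. So modulo $[\sigma]$, the derivative of $[\sigma_t]$ at $0$ is a non-zero multiple of $e$. Hence for $\lambda\in H^2(J,\Z)$ with $\lambda\cdot e\neq0$, the holomorphic function $t\mapsto\lambda\cdot[\sigma_t]$ is not identically zero. For $t$ outside a countable set, every line bundle on $S_t$ therefore has degree zero on the fibres. Then $S_t$ is not Moishezon, and all its curves lie in fibres of $p_t$.

\smallskip
\emph{Step 2. The threefold.}
Set $W_t=S_t\times_{\PP^1}J$. The singularities of $W_0$ are $24$ ordinary double points. They have local equation $xy=x'y'$, and the diagonal is the plane $x=x'$, $y=y'$. So blowing up the diagonal gives a small resolution $X_0\to W_0$ with $X_0$ projective. It is an isomorphism over $B$. Regluing by $\phi_t\times\mathrm{id}$, we obtain a smooth family of compact manifolds $X_t$, with small resolutions $X_t\to W_t$. For small $t$ the manifold $X_t$ is K\"ahler \cite{KS60}.

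Fix a small $t$ outside the countable set of Step~1 and drop it from the notation. Let
\[
f\colon X\to S,\qquad g\colon X\to J
\]
be the projections, and let $C_1,\dots,C_{24}$ be the exceptional curves of $X\to W$. Both $f$ and $g$ contract the $C_i$. All their fibres are curves, and these are irreducible unless they contain some $C_i$. In particular $f$ is flat. The pull-back by $g$ of a very ample line bundle is globally generated and $f$-big.

The direct images of $\sO_W$ on $\PP^1$ in degrees $0,1,2$ are $\sO$, $\sO(-2)^{\oplus2}$ and $\sO(-4)$. Hence $h^{2,0}(X)=2=h^{2,0}(S)+1$.

\smallskip
\emph{Step 3. Every line bundle on $X$ has degree zero on every $C_i$.}
Let first $D\subset X$ be a prime divisor. Suppose that $g(D)=J$. Then $D$ is Moishezon, so $f(D)\neq S$. By Step~1, $D$ is then mapped to a point of $\PP^1$, which contradicts $g(D)=J$. So $G=g(D)$ is a curve. Every component of $g^*G$ dominates $G$, and the fibre of $g$ over a general point of $G$ is irreducible. Hence $g^*G$ is a multiple of $D$, and $D\cdot C_i=0$.

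Now let $L$ be a line bundle. After twisting by a multiple of $g^*O$, we may assume that it has degree one on the general fibre of $f$. Then $M=f_*L$ has rank one. It is reflexive because $f$ is equidimensional, so it is invertible. The evaluation map $f^*M\to L$ shows that $L\simeq f^*M\otimes\sO_X(D)$ for an effective divisor $D$. Therefore $L\cdot C_i=0$, and $f$ is not projective.
\end{proof}

\begin{remark}\label{rem:gap}
Step~3 also shows that the small resolution $X\to W$ of the nodal K\"ahler threefold $W\subset S\times J$ is not projective. So $W$ is not admissible, and Theorems~\ref{th:main} and~\ref{th:kodaira} do not extend to all bases with terminal singularities. The morphism $f$ contradicts the second case of \cite[Thm.1.1]{CH24}, and $X\to W$ contradicts \cite[Thm.3.1, Cor.4.2]{CH24}. The theorem on the MRC fibration \cite[Thm.1.2]{CH24} only needs smooth models and is not affected.

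The gap is in Step~2 of the proof of \cite[Thm.3.1]{CH24}, which identifies the numerical equivalence defined by line bundles with the one defined by $(1,1)$-classes; see \cite[Sect.2]{HLX26} for the distinction. The blow-up of $X$ along the $C_i$ is the blow-up of the nodes of $W$, so it is projective over $S$. The two rulings of an exceptional quadric are not homologous, but every line bundle has the same degree on both. So a contraction defined by a line bundle cannot contract only one of them.
\end{remark}

\subsection{Bases with klt singularities}

For klt bases, the condition in Theorem~\ref{th:singular} is necessary.

\begin{theorem}\label{th:klt}
For a normal compact K\"ahler space $Y$ with klt singularities, the following are equivalent:
\begin{enumerate}
\item $Y$ is admissible;
\item every fibration onto $Y$ from a normal compact K\"ahler space with $1$-rational singularities, with a Moishezon fibre and no mixed two-form, is projective;
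\item every small bimeromorphic morphism onto $Y$ from a compact K\"ahler space with klt singularities is projective.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:singular} shows that (1) implies (2), and (3) is a special case of (2). Suppose that (1) fails, and let $\nu\colon Y'\to Y$ be a projective desingularisation. There is a class $\alpha\in H^2(Y',\Z)$ that is \emph{bad}, i.e.\ not numerically equivalent over $Y$ to a $\Q$-line bundle. We freely replace $\alpha$ by positive multiples.

\smallskip
\emph{Step 1. The small modification defined by $\alpha$.}
Klt singularities are rational. So over every Stein open subset of $Y$ there is a line bundle with Chern class $\alpha$, unique up to isomorphism. Let $L_i$ be these bundles for a finite Stein cover $(U_i)$.

A Veronese subalgebra of $\bigoplus_k(\nu_*L_i^k)^{**}$ is finitely generated near any point. Indeed, locally $(\nu_*L_i)^{**}\simeq\sO_Y(D)$ with $D$ effective. On a local small $\Q$-factorialisation $Z$ \cite[Thm.1.24]{Fjn22}, the pair $(Z,\varepsilon D_Z)$ is klt for small rational $\varepsilon>0$, and $K_Z$ is the pull-back of $K_Y$. The relative log canonical algebra of this pair is locally finitely generated \cite[Thm.1.18]{Fjn22}.

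The relative Proj's of these algebras glue to a small modification $h\colon Y_\alpha\to Y$, on which the strict transforms $A_i$ of the $L_i$ are relatively ample line bundles (cf.\ \cite[Lem.6.2]{KM98}). Since $h$ is small, $Y_\alpha$ is klt.

Let $Y''$ be a compact K\"ahler manifold with modifications $p\colon Y''\to Y'$ and $q\colon Y''\to Y_\alpha$ over $Y$. The natural identification of $q^*A_i$ and $p^*L_i$ outside the exceptional locus gives $q^*A_i\simeq p^*L_i\otimes\sO(E)$, where the exceptional divisor $E$ does not depend on $i$. So the global class $\beta=p^*\alpha+[E]$ restricts to $c_1(q^*A_i)$ over $U_i$. If $h$ were an isomorphism, we could take $Y''=Y'$ and would get $\alpha\equiv_Y-E$. As $\alpha$ is bad, $h$ contracts a curve.

\smallskip
\emph{Step 2. The space $Y_\alpha$ is K\"ahler.}
Set $r=h\circ q$. Let $\theta$ be a closed real $(1,1)$-form representing $\beta^{1,1}$, and let $\theta_i$ be a K\"ahler form on $h^{-1}(U_i)$ which is a Chern form of $A_i$. Since $R^2r_*\sO_{Y''}=0$, the class $\beta^{0,2}$ vanishes on desingularisations of the components of the fibres of $r$. By Lemma~\ref{lem:deligne}, the form $q^*\theta_i-\theta$ is therefore exact near each fibre. Since $R^1r_*\sO_{Y''}=0$, after refining the cover we have $q^*\theta_i=\theta+dd^c\varphi_i$ with $\varphi_i$ smooth.

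A pluriharmonic function near a fibre of $q$ is constant on that fibre, and descends to a pluriharmonic function on $Y_\alpha$. So near any point of $Y_\alpha$ we can choose potentials $u_i$ of the $\theta_i$ with $q^*(u_i-u_j)=\varphi_i-\varphi_j$. They are unique up to a common pluriharmonic function. If $(\rho_i)$ is a partition of unity on $Y$, the functions $\sum(\rho_i\circ h)u_i$ are strictly plurisubharmonic relative to $Y$, and two such choices differ by a pluriharmonic function. Thus $h$ is a K\"ahler morphism, and $Y_\alpha$ is K\"ahler by \cite[Lem.4.4]{Fuj78}.

\smallskip
\emph{Step 3. For some bad $\alpha$, the morphism $h$ is not projective.}
Suppose that $H$ is an $h$-ample line bundle. Locally over $Y$ there is an effective divisor $D$ with $\sO(D)\simeq A_i^{-1}$. For small $\varepsilon>0$, the pair $(Y_\alpha,\varepsilon D)$ is klt and $-(K_{Y_\alpha}+\varepsilon D)$ is relatively ample. We apply the cone and base point free theorems \cite[Sect.4]{Nak87} over finitely many small semianalytic Stein compact sets covering $Y$. Over each of them, the relative cone of curves is spanned by finitely many curves, and relatively nef $\Q$-line bundles are relatively semiample.

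Hence the minimum $t$ of the ratios $(A_i\cdot C)/(H\cdot C)$, for $C$ a curve contracted by $h$, exists and is rational. The bundles $A_i-tH$ are locally semiample over $Y$ and have degree zero on some curve. Let $H'$ be a line bundle on $Y'$ that agrees with $H$ outside the exceptional locus. Then $\alpha_1=\alpha-t\,c_1(H')$ is again bad. The bundles $A_i-tH$ define a morphism $Y_\alpha\to Y_{\alpha_1}$ over $Y$ that contracts a curve.

The curves contracted by $h$ span a subspace of $H_2(Y_\alpha,\Q)$, and its dimension drops when we pass from $\alpha$ to $\alpha_1$. So after finitely many steps we reach a bad class for which $h$ is not projective. Thus (3) fails.
\end{proof}

\end{document}
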